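\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Doubly Balanced Connected Graph Partitioning\\ without Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the main results of Soltan, Yannakakis, and Zussman on the Doubly Balanced Connected graph Partitioning (DBCP) problem. Let $G=(V,E)$ have node weights $p:V\to\{-1,+1\}$ that sum to zero. If $G$ is 3-connected and $4$ divides $|V|$, then $V$ splits into two connected parts of equal size and weight zero. If $G$ is 2-connected, then $V$ splits into two connected parts, each with at least $|V|/3$ nodes and with weight between $-1$ and $1$. One argument proves both statements, allows arbitrary weights with any total, and finds the partitions in deterministic polynomial time. It uses only connected components and shortest paths.
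\end{abstract}

\section{Introduction}
A failing power grid can be protected by cutting it into islands. Each island should be connected, should produce about as much power as it consumes, and should not be too small. Soltan, Yannakakis, and Zussman~\cite{SYZ} modeled this task as the Doubly Balanced Connected graph Partitioning (DBCP) problem. The input is a graph $G=(V,E)$ with a supply/demand value $p(v)$ at each node. We must split $V$ into two connected parts whose weights are within $c_p$ of $p(V)/2$ and whose sizes are within a factor $c_s$ of each other.

For the size objective alone, the theorem of Gy\H{o}ri and Lov\'asz~\cite{Gyori,Lovasz} splits a $k$-connected graph into $k$ connected parts of any prescribed sizes; for $k=2$, an $st$-numbering~\cite{LEC} does the job. For both objectives, with $p(v)=\pm1$ and $p(V)=0$, it is proved in~\cite{SYZ} that 3-connected graphs have a partition that is perfect up to parity, and that 2-connected graphs have one with $c_p=1$ and $c_s=3$. (As we recall it, the later published version of~\cite{SYZ} improves this to $c_s=2$, so we claim no novelty for that constant.) Earlier, Nagamochi, Jord\'an, Nakao, and Ibaraki~\cite{NJNI} had shown that a 3-connected graph has a connected partition bisecting any two disjoint node sets of even size. This also gives the perfect partition when $4$ divides $|V|$.

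These are the only proofs known to us, and both are geometric. The one in~\cite{NJNI} constructs a special kind of convex embedding in the plane. The one in~\cite{SYZ} rotates a line over a convex embedding of Linial, Lov\'asz, and Wigderson~\cite{LLW}. When $G$ has no triangle, it first reshapes the embedding using a nonseparating cycle and estimates on spring constants. For 2-connected graphs it further needs the triconnected components, a separate argument for balanced separation pairs, and an edge-weighted version of the geometric construction.

We prove both results of~\cite{SYZ}, with arbitrary weights and $c_s=2$, without any of these tools. We keep two candidate parts of acceptable size, one too heavy and one too light, together with a connected set $X$ contained in both. We then enlarge $X$ one node at a time, replacing a candidate when necessary. Once $X$ is large enough, an intermediate value argument gives the partition. The 3-connected and 2-connected cases differ in one step, which takes a paragraph in each case. No outside result is used. The gain is in simplicity and not in speed: we obtain $O(|V|^3|E|)$ time, whereas~\cite{NJNI} obtains $O(|V|^2\log|V|)$ for its problem.

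Several ingredients have precedents. Lemma~\ref{lem:grow} is a standard fact, essentially the existence of $st$-numberings. Looking for a sign change between a part and its complement is the usual ham sandwich argument, and is also how~\cite{SYZ} concludes. Enlarging the common part of two objects is the method of the Bondy--Lov\'asz lemma on spanning trees of 2-connected graphs (see~\cite{Lovasz}). Moving a separator so that a component grows is familiar from Tutte's and Thomassen's work on 3-connected graphs~\cite{Tutte,Thomassen}.

Section~\ref{sec:size} treats the size objective alone. Section~\ref{sec:both} contains the main argument, with 3-connected graphs in Section~\ref{sec:three} and 2-connected graphs in Section~\ref{sec:two}. Section~\ref{sec:types} applies it to graphs with red and blue nodes.

\section{Balancing the Size Only}\label{sec:size}
Throughout, $G=(V,E)$ is 2-connected and $n=|V|\ge3$. A node set is \emph{connected} if it induces a connected subgraph. We write $A+x$ for $A\cup\{x\}$ and $G-A$ for $G[V\setminus A]$.

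\begin{definition}
A set $A\subset V$ is a \emph{side} if $A$ and $V\setminus A$ are both nonempty and connected.
\end{definition}

Since $G$ is 2-connected, every single node is a side, and so is its complement.

\begin{lemma}\label{lem:grow}
If $A\subsetneq B$ are sides, then $A+z$ is a side for some $z\in B\setminus A$. Moreover, $z$ can be found in $O(|E|)$ time.
\end{lemma}
\begin{proof}
Let $C=V\setminus B$. Since $B$ is connected, some node of $B\setminus A$ has a neighbor in $A$. Among such nodes, let $z$ be farthest from $C$ in the connected graph $G-A$; breadth-first search finds it. Clearly $A+z$ is connected. Suppose $G-(A+z)$ is disconnected. As $C$ is connected, some component $D$ avoids $C$, so $D\subseteq B\setminus A$. As $G-\{z\}$ is connected, some $z'\in D$ has a neighbor in $A$. Every path from $z'$ to $C$ in $G-A$ passes through $z$, which contradicts the choice of $z$.
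\end{proof}

Repeating the lemma gives a \emph{chain} of sides from $A$ to $B$ that adds one node at a time. Taking $B=V\setminus\{t\}$ for any $t\notin A$ gives the following.

\begin{corollary}\label{cor:extend}
A side $A$ can be extended to a side of any given size between $|A|$ and $n-1$ in $O(n|E|)$ time.
\end{corollary}

\section{Balancing Both Objectives}\label{sec:both}
Let $p:V\to\mathbb{R}$ be arbitrary, and set
\[
p(S)=\sum_{v\in S}p(v),\qquad f(S)=p(S)-p(V)/2,\qquad M=\max_{v\in V}|p(v)|.
\]
Note that $f(V\setminus S)=-f(S)$. In running times, an arithmetic operation on weights is one step.

\begin{definition}
A \emph{solution of the DBCP problem} with parameters $c_p,c_s$ is a partition of $V$ into sides $V_1,V_2$ with $|f(V_1)|=|f(V_2)|\le c_p$ and $1/c_s\le|V_1|/|V_2|\le c_s$.
\end{definition}

Fix an integer $k$ with $1\le k\le n/2$. It will be $\lfloor n/2\rfloor$ for 3-connected graphs and $\lceil n/3\rceil$ for 2-connected graphs. A side $S$ is \emph{central} if $k\le|S|\le n-k$, and \emph{good} if in addition $|f(S)|\le M$. Our goal is to find a good side.

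\begin{observation}\label{obs:ivt}
Let $S_0,\dots,S_r$, $r\ge1$, be central sides with $|S_i\triangle S_{i+1}|\le2$ for all $i<r$. If $f(S_0)\ge0\ge f(S_r)$, then one of them is good.
\end{observation}
\begin{proof}
For some $i$ we have $f(S_i)\ge0\ge f(S_{i+1})$, and these two values differ by at most $2M$.
\end{proof}

Call a side \emph{high} if it is contained in a central side $S$ with $f(S)\ge0$, and \emph{low} if it is contained in a central side $S$ with $f(S)\le0$. We call $S$ a \emph{witness}. A side may be both high and low. By Corollary~\ref{cor:extend},
\begin{equation}\label{eq:sign}
\text{every side with at most $n-k$ nodes is high or low,}\tag{$*$}
\end{equation}
and we can compute a witness for one of the two alternatives.

\begin{definition}
A \emph{fork} is a triple $(X,x,y)$ with $X\subset V$ and $x,y\in V\setminus X$ (possibly $x=y$) such that
\begin{enumerate}
\item $X$ is a side, or else $X=\emptyset$ and $\{x,y\}\in E$,
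\item $X+x$ is a high side and $X+y$ is a low side.
\end{enumerate}
A fork is stored with its two witnesses. Its \emph{order} is $|X|$, and its \emph{pieces} are the node sets of the components of $G-(X+x+y)$. To \emph{advance} a fork is to find a fork whose order is larger by one.
\end{definition}

The next lemma tells us where to start and when to stop.

\begin{lemma}\label{lem:ends}
(1) We can find a fork of order $0$.\\
(2) Given a fork of order $k-1$, we can find a good side.
\end{lemma}
\begin{proof}
(1) Extend a single node to a central side $S$. Its complement is also central, so we may assume $f(S)\ge0\ge f(V\setminus S)$. Any edge $\{x,y\}$ with $x\in S$ and $y\notin S$ gives a fork $(\emptyset,x,y)$.

(2) Let $S\supseteq X+x$ and $T\supseteq X+y$ be the witnesses. Go down a chain from $S$ to $X+x$, step to $X+y$, and go up a chain to $T$. Since $|X+x|=|X+y|=k$, all these sides are central, and Observation~\ref{obs:ivt} applies.
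\end{proof}

It remains to deal with forks of order at most $k-2$.

\begin{lemma}\label{lem:advance}
Let $(X,x,y)$ be a fork of order at most $k-2$.\\
(1) Given a witness that $X+x$ is low or that $X+y$ is high, we can advance the fork.\\
(2) If some piece has at least $k$ nodes, we can advance the fork.\\
(3) If every piece has fewer than $k$ nodes, then $x\ne y$, there are at least two pieces, and every piece is adjacent to both $x$ and $y$.
\end{lemma}
\begin{proof}
(1) One of $X+x$ and $X+y$, call it $X'$, is both high and low, with witnesses $S$ and $T$ respectively. Both contain $X'$ properly, because $|X'|<k$. Lemma~\ref{lem:grow} gives sides $X'+x'\subseteq S$ and $X'+y'\subseteq T$, so $(X',x',y')$ is a fork.

(2) Let $K$ be that piece. By the definition of a fork, $X+x+y$ is connected. Every piece is adjacent to this set, so $V\setminus K$ is a side. By~\eqref{eq:sign}, $V\setminus K$ is high or low. Its witness contains both $X+x$ and $X+y$, so (1) applies.

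(3) The pieces together have at least $n-|X|-2\ge n-k\ge k$ nodes, so there are at least two of them. Thus deleting $y$ disconnects the connected graph $G-(X+x)$. Hence $y\ne x$ and every piece is adjacent to $y$. The same holds for $x$ by symmetry.
\end{proof}

Only the situation in part (3) is left. We resolve it in two ways, according to the connectivity.

\subsection{3-Connected Graphs}\label{sec:three}
Here we can move $x$ or $y$ so that the largest piece grows.

\begin{theorem}\label{th:three}
If $G$ is 3-connected and $p$ is arbitrary, then $V$ has a partition into connected sets $V_1,V_2$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ with $|p(V_i)-p(V)/2|\le M$ for $i=1,2$. Moreover, it can be found in $O(n^3|E|)$ time.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. By Lemma~\ref{lem:ends}, it suffices to advance any fork $(X,x,y)$ of order at most $k-2$.

Suppose every piece has fewer than $k$ nodes, so that Lemma~\ref{lem:advance}(3) applies. Let $K$ be a largest piece and $D$ another piece. Since $G-\{x,y\}$ is connected, $D$ has a neighbor in $X$. In particular $X\neq\emptyset$, so $X$ is a side and $X\cup D$ is connected. The complement of $X\cup D$ consists of $x$, $y$, $K$, and any further pieces. It is connected because every piece is adjacent to both $x$ and $y$. Lemma~\ref{lem:grow}, applied to the sides $X\subsetneq X\cup D$, gives $z\in D$ such that $X+z$ is a side. By~\eqref{eq:sign}, one of two cases holds:
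\begin{itemize}
\item[(i)] $X+z$ is high. Then $(X,z,y)$ is a fork, and one of its pieces contains $K+x$.
\item[(ii)] $X+z$ is low. Then $(X,x,z)$ is a fork, and one of its pieces contains $K+y$.
\end{itemize}
In both cases the order is unchanged and the largest piece has grown. After fewer than $k$ repetitions some piece has at least $k$ nodes, and Lemma~\ref{lem:advance}(2) advances the fork.

Altogether we visit $O(n^2)$ forks. Each requires $O(n)$ graph searches, and so $O(n|E|)$ time.
\end{proof}

\begin{corollary}\label{cor:perfect}
Let $G$ be 3-connected, with $p(v)=\pm1$ for all $v$ and $p(V)=0$. In polynomial time we can partition $V$ into connected sets with $p(V_1)=p(V_2)=0$, such that $|V_1|=|V_2|$ if $n\equiv0\pmod 4$, and $|V_1|=|V_2|+2$ if $n\equiv2\pmod 4$.
\end{corollary}
\begin{proof}
Here $n=2k$, $M=1$, and $f(S)=p(S)\equiv|S|\pmod 2$. If $k$ is even, then in Theorem~\ref{th:three} the weight $p(V_1)$ is even and $|p(V_1)|\le1$, so $p(V_1)=0$.

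If $k$ is odd, then $k\ge3$. Take the fork $(X,x,y)$ of order $k-1$ reached in the proof of the theorem. All central sides have exactly $k$ nodes, so $X+x$ and $X+y$ are their own witnesses. Their weights are odd, so $p(X+x)\ge1$ and $p(X+y)\le-1$. The first inequality gives $p(X)\ge0$ and the second gives $p(X)\le0$. Since $X$ is a side, we can take $V_2=X$ and $V_1=V\setminus X$.
\end{proof}

\subsection{2-Connected Graphs}\label{sec:two}
Here the range of central sizes is wide enough to let us move whole pieces.

\begin{theorem}\label{th:two}
If $G$ is 2-connected and $p$ is arbitrary, then the DBCP problem has a solution with $c_p=M$ and $c_s=2$. In particular, $c_p=1$ for weights $\pm1$. Moreover, it can be found in $O(n^2|E|)$ time.
\end{theorem}
\begin{proof}
Let $k=\lceil n/3\rceil$. Then $k\le n/2$ and $2k-2\le n-k\le2k$, so a good side and its complement form a solution. By Lemma~\ref{lem:ends}, it suffices, given a fork $(X,x,y)$ of order at most $k-2$, to advance it or to find a good side. By Lemma~\ref{lem:advance}(2), we may assume that every piece has at most $k-1$ nodes.

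Starting from $X$, add whole pieces one at a time until the resulting set $U$ has at least $k-1$ nodes. This happens because $n-2\ge k-1$, and then $|U|\le(k-2)+(k-1)$. By Lemma~\ref{lem:advance}(3), the set $U+x$ consists of the connected set $X+x$ and pieces adjacent to $x$, while its complement consists of $y$ and pieces adjacent to $y$. So $U+x$ is a side, and likewise $U+y$. Both have between $k$ and $2k-2$ nodes, so both are central.

If $f(U+x)\le0$ or $f(U+y)\ge0$, then Lemma~\ref{lem:advance}(1) advances the fork. Otherwise $f(U+x)>0>f(U+y)$, and one of these two sides is good by Observation~\ref{obs:ivt}.

We visit at most $k$ forks and spend $O(n|E|)$ time on each.
\end{proof}

The series-parallel examples in~\cite{SYZ} show that these parameters are best possible for weights $\pm1$: with $c_p=0$ no constant $c_s$ works, and with $c_s<2$ no constant $c_p$ works.

\section{Graphs with Two Types of Nodes}\label{sec:types}
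Let $R$ and $B$ be disjoint sets of red and blue nodes. As in~\cite{SYZ}, balancing size and weight together balances the two colors.

\begin{corollary}\label{cor:colors}
If $G$ is 3-connected, $V=R\cup B$, and $|R|$ and $|B|$ are even, then in polynomial time we can find a side that contains exactly half of $R$ and half of $B$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:three} with $p=1$ on $R$ and $p=-1$ on $B$. The side $V_1$ contains half of $R\cup B$, so $f(V_1)=2|V_1\cap R|-|R|$. This number is even and has absolute value at most $1$, so it is $0$.
\end{proof}

\begin{remark}
The same proof gives the bisection theorem of~\cite{NJNI}, in which nodes may also be uncolored. Give these nodes weight $0$ and let $|R\cup B|=2k>0$. Count only colored nodes in the definitions of ``central'' and ``order'' and in every comparison of a size with $k$, and replace $n$ by $2k$ there. Statement~\eqref{eq:sign} still holds, by following a chain towards $V\setminus\{t\}$ for a colored node $t$ outside the given side. Lemma~\ref{lem:ends}(1), Lemma~\ref{lem:advance}, and the step in Theorem~\ref{th:three} carry over, where advancing now means adding one node to $X$. Progress is still measured by the total numbers of nodes in $X$ and in the largest piece. So after $O(n^2)$ forks, $X$ has $k-1$ colored nodes. Each witness then has exactly one colored node outside $X$, so their weights differ by at most $2$ and one of them has $|f|\le1$. The parity argument of Corollary~\ref{cor:colors} finishes the proof.
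\end{remark}

\section{Conclusion}
We derived the doubly balanced partition theorems for 2-connected and 3-connected graphs from one procedure, which enlarges a common part of a heavy side and a light side. The hypothesis of 3-connectivity enters at a single point, where it supplies an edge from a piece to $X$.

Two questions seem natural. First, can the procedure be implemented to match the running time of~\cite{NJNI}? Second, does it have an analogue for three types of nodes? Ishii, Iwata, and Nagamochi~\cite{IIN} showed that 4-connectivity alone does not suffice to bisect three sets, but that it does in graphs containing $K_4$. It would be interesting to prove the latter result in the present style.

\end{document}
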